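\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Particle approximation of the Yaglom limit of a diffusion:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Villemonais showed that the Yaglom limit of certain gradient diffusions is the limit of stationary Fleming--Viot particle systems run in an exhaustion of the state space by smooth bounded domains. We determine when this method is valid for a general elliptic diffusion in an arbitrary domain of $\R^d$.

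Whenever a Yaglom limit exists, the method converges to it along some exhaustion. For $d\ge2$, it converges along every exhaustion if and only if the Yaglom limit is reached exponentially fast; otherwise some exhaustion loses all the mass. We also give the corresponding criterion for $d=1$. In the exponential case we find the exact order of the truncation error, and we give an error bound in which the domain and the number of particles may grow together.
\end{abstract}

\noindent\textit{Key words:} diffusion process, Fleming--Viot particle system, quasi-stationary distribution, Yaglom limit, truncation.

\noindent\textit{MSC 2020:} Primary 60J60, 65C35; secondary 60K35, 35P05.

\section{Introduction}

Let $U\subset\R^d$, $d\ge1$, be a domain, that is, a connected open set. We consider the diffusion
\begin{equation}\label{sde}
dX_t=\sigma(X_t)\,dB_t+b(X_t)\,dt,
\end{equation}
killed at the time $\tau$ at which it has left every compact subset of $U$. Throughout, the matrix $\sigma$ is invertible and locally Lipschitz, and $b$ is measurable and locally bounded. Nothing is assumed about $\partial U$ or about the growth of the coefficients. A probability measure $\nu$ on $U$ is the \emph{Yaglom limit from} $x\in U$ if
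\begin{equation}\label{yaglom}
\pi^x_t:=\PP_x(X_t\in\cdot\mid t<\tau)\xrightarrow[t\to\infty]{}\nu\quad\text{weakly}.
\end{equation}

We call \emph{cut-off} a domain $D$ with $C^2$ boundary whose closure is a compact subset of $U$. An \emph{exhaustion} is an increasing sequence $(U_m)$ of cut-offs with union $U$. In a cut-off $D$, let $N$ particles move independently according to \eqref{sde}, and let any particle that reaches $\partial D$ jump onto one of the others, chosen uniformly. This is the Fleming--Viot type system of \cite{BHM}. Let $\X^{D,N}$ be its empirical measure in the stationary regime. Villemonais \cite[Theorem 3.1]{V11} proved that
\begin{equation}\label{method}
\lim_{m\to\infty}\lim_{N\to\infty}\X^{U_m,N}=\nu
\end{equation}
along every exhaustion, provided that $\sigma=\mathrm{Id}$, $b=-\nabla V$, and $V$ satisfies growth and integrability conditions taken from \cite{CM} (Hypothesis~5 in \cite{V11}, recalled in Section~\ref{s:grad}). He remarked that these conditions seem hard to adapt to drifts that are not gradients. Our purpose is to find out exactly when \eqref{method} holds.

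Later work has mostly concerned systems without a cut-off. In smooth bounded domains, rates in $N$ that are uniform in time are given in \cite{JM,CCJS} and in works cited there. In unbounded state spaces, the stationary empirical measures are known to converge for bounded killing rates under a Lyapunov condition \cite{CV21}, and for Brownian motion with constant drift on a half-line \cite{Tough}. In general the cut-off cannot be dropped. The jumps may accumulate in finite time, because of a singular drift \cite{BBP} or, even for Brownian motion, because of an irregular boundary \cite{LL}. On the truncation itself, sufficient conditions for countable Markov chains go back to Seneta \cite{Seneta} and to Breyer and Hart \cite{BH}. Rudolf and Wang \cite{RW} bound the effect of truncating the killing rate of a reversible process. We know of no earlier necessary and sufficient condition for \eqref{method}.

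In Section~\ref{s:part} we fix $D$ and show that $\X^{D,N}$ converges at rate $N^{-1/2}$ to the quasi-stationary distribution $\nu_D$ of the diffusion killed outside $D$. This step is close to known results. We include it in order to cover our coefficients and to keep track of the dependence on $D$.

Section~\ref{s:yag} contains the main results. If the exhaustion may be chosen, then \emph{no hypothesis is needed}: as soon as \eqref{yaglom} holds for one $x$, \eqref{method} holds along some exhaustion (Theorem~\ref{th:some}). If $d\ge2$, then \eqref{method} holds along \emph{every} exhaustion \emph{if and only if} the convergence \eqref{yaglom} is exponentially fast in total variation (Theorem~\ref{th:all}). In dimension one the method works for a larger class of diffusions, described by Theorem~\ref{th:one}. Finally, in the exponential case, Theorem~\ref{th:rate} gives the exact order of $\nu_D-\nu$ and replaces the iterated limit by a joint error bound.

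We close with three examples in Section~\ref{s:ex}: the gradient diffusions of \cite{V11}, Lotka--Volterra diffusions with non-symmetric interactions, and a diffusion which has a Yaglom limit but for which \eqref{method} fails along some exhaustions.

\section{The interacting particle process in a cut-off}\label{s:part}

\subsection{Notation and definition of the process}

Let $a=\sigma\sigma^{\mathsf T}$ and $L=\frac12\sum a_{ij}\partial_{ij}+b\cdot\nabla$, and let $L^*$ be the formal adjoint of $L$. For an open set $O\subset U$ we put
\[
\tau_O=\tau\wedge\inf\{t\ge0:X_t\notin O\},\qquad P^O_tf(y)=\E_y[f(X_t);\,t<\tau_O],\qquad P_t=P^U_t .
\]
Kernels act on measures from the right, and we identify a density with the measure it defines. We write $\|\mu\|=\sup_{|f|\le1}|\mu(f)|$. The constants $c,C>0$ may change from line to line.

Since $a$ is locally Lipschitz, $L$ can be written in divergence form with locally bounded coefficients. We shall use the following classical facts (see \cite{Aronson} and \cite[Chapters 8 and 9]{GT}). In them, $O\subset U$ is a domain and $K\subset O$ is compact.

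\begin{enumerate}
\item[(F1)] \emph{Harnack's inequality.} For $\delta>0$ there is $C$ such that every solution $u\ge0$ of $\partial_tu=Lu$ in $(0,\infty)\times O$ satisfies $u(s,y)\le Cu(t,z)$ for $y,z\in K$, $s\ge\delta$ and $\delta\le t-s\le1/\delta$. Locally uniformly bounded families of solutions are equicontinuous. This applies to $u=P^{O'}_tf$ for any open $O'\supset O$. The elliptic Harnack inequality holds for $L+\gamma$ and $L^*+\gamma$, $\gamma\in\R$.

\item[(F2)] $P^O_t$ has a positive continuous density $p^O_t(y,z)$, which is bounded on $\{t\ge1,\ y\in O,\ z\in K\}$. Moreover $p^O_t(y,z)\ge ct^{-d/2}$ for $y,z\in K$ and $|y-z|^2\le t\le1$.

\item[(F3)] Let $D$ be a cut-off. Then $p^D$ extends continuously by $0$ to $(0,\infty)\times\overline D\times\overline D$, and $p^D_t(y,z)\le Ct^{-d/2}e^{-c|y-z|^2/t}$ for $t\le1$. For $d<q<\infty$, the generator of $P^D$ on $L^q(D)$ is $L$, with domain $W^{2,q}(D)\cap C_0(D)$, and its resolvent is compact. The principal eigenvalue $\lambda_D>0$ of $-L$ is strictly decreasing in $D$. The eigenfunction $h_D>0$ is in $C^1(\overline D)$, and its gradient does not vanish on $\partial D$. There is a unique quasi-stationary distribution $\nu_D$. It satisfies $\nu_DP^D_t=e^{-\lambda_Dt}\nu_D$ and
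\[
\|e^{\lambda_Dt}P^D_tf-\nu_D(f)h_D/\nu_D(h_D)\|_\infty\le Ce^{-ct}\|f\|_\infty .
\]

\item[(F4)] If $\overline O$ is a compact subset of $U$, then $P^O$ is the semigroup of the bilinear form of $L$ on $H^1_0(O)$. Hence, if $v\in C(\overline O)$ is a positive weak solution of $(L^*+\gamma)v=0$ in $O$ and vanishes on $\partial O$, then $vP^O_t=e^{-\gamma t}v$. (Testing the equation against $(v-\eps)^+$ shows that $v\in H^1_0(O)$.)
\end{enumerate}

Fix a cut-off $D$, and let $(X^1,\dots,X^N)$ be the particle process of the introduction. The law of $\tau_D$ has no atom, so two particles never reach $\partial D$ together. Let $\theta_1<\theta_2<\cdots$ be the jump times and let $\mu_t=\frac1N\sum_i\delta_{X^i_t}$. We set
\[
\Gamma=|\sigma^{\mathsf T}\nabla h_D|^2,\qquad \kappa_D=\frac{\sup_D(h_D^2+\Gamma)}{\inf_D(h_D^2+\Gamma)},\qquad \ell_D=1+2\lambda_D .
\]
By (F3), $\kappa_D$ is finite, and there is $T>0$ such that
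\begin{equation}\label{T}
\|e^{\lambda_DT}P^D_Tf\|_\infty\le\frac{\|f\|_\infty}{8\ell_D\kappa_D}\quad\text{whenever }\nu_D(f)=0 .
\end{equation}

\begin{theorem}\label{th:part}
If $N\ge8\kappa_D$, then the jumps do not accumulate and the particle process is exponentially ergodic. If $T$ satisfies \eqref{T} and $C_D=30\,\ell_D\kappa_De^{\lambda_DT}$, then
\begin{equation}\label{inner}
\E\big[\X^{D,N}(f)^2\big]^{1/2}\le C_D\,\|f\|_\infty N^{-1/2}
\end{equation}
for all bounded measurable $f$ with $\nu_D(f)=0$. In particular, the inner limit in \eqref{method} is $\nu_{U_m}$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:part}}

We drop the index $D$ from $h,\kappa,\ell$, and normalize $h$ by $\inf_D(h^2+\Gamma)=1$.

\begin{proof}[Proof of non-accumulation and ergodicity]
We use negative moments of $Y_t=\mu_t(h^2)$; similar barriers appear in \cite{CCJS}. We have $L(h^2)=\Gamma-2\lambda_Dh^2\ge1-\ell h^2$. So between jumps $Y$ has drift at least $1-\ell Y$, and its bracket grows at rate at most $4\kappa Y/N$. Jumps increase $Y$. Let $q=N/(4\kappa)-1\ge1$. By the It\^o--Krylov formula and Young's inequality, the drift of $Y^{-q}$ is at most
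\begin{equation}\label{drift}
\frac q2\big(2\ell Y^{-q}-Y^{-q-1}\big)\le\frac{q}{2(q+1)}\big((2\ell)^{q+1}-Y^{-q-1}\big).
\end{equation}
By the maximal inequality for supermartingales, $Y$ is almost surely bounded away from $0$ on $[0,t\wedge\sup_n\theta_n)$, for each $t$.

Since $0\le Y\le\kappa$, the expected sum of the jumps of $Y$ up to time $t$ is at most $\kappa(1+\ell t)$. The conditional mean of the $n$th jump is $Y_{\theta_n-}/(N-1)$. Hence $\sum_{\theta_n\le t}Y_{\theta_n-}<\infty$ almost surely, and only finitely many jumps occur before $t$.

Let $\eps\le1/2$ and define $\chi$ by $\chi(0)=\chi'(0)=0$ and $\chi''=\1_{[0,\eps]}$. Apply It\^o's formula to $\chi(h(X^i_t))$, whose jumps are positive. As $\Gamma\ge1/2$ on $\{h\le\eps\}$, we get
\[
\E\int_0^1\1_{\{h(X^i_t)\le\eps\}}\,dt\le4\eps(1+\lambda_D)\sqrt\kappa
\]
for every initial configuration. So for $\eps$ small the system visits the compact set $\{h\ge\eps\}^N$ before time $1$ with probability at least $1/2$. By (F2) and the strong Markov property, its law at time $2$ is then bounded below by a fixed positive multiple of Lebesgue measure on that set. This is Doeblin's condition, and exponential ergodicity follows.
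\end{proof}

The weight $w_t=(1-1/N)^{\#\{n:\,\theta_n\le t\}}$ comes from \cite{V11}. The next lemma is a variant of estimates in \cite{V14,CDGR}.

\begin{lemma}\label{l:mart}
For $N\ge8\kappa$, $T>0$ and bounded measurable $f$,
\[
\E\big[(w_T\mu_T(f)-\mu_0(P^D_Tf))^2\big]\le\frac2N\,\E\,\mu_0\big(P^D_T(f^2)\big).
\]
\end{lemma}

\begin{proof}
Let $\psi_t=P^D_{T-t}f$ and $M_t=w_t\mu_t(\psi_t)$. Between jumps, the processes $\psi_t(X^i_t)$ follow orthogonal continuous martingales $M^i$, and $\psi_t(X^i_t)$ tends to $0$ when $X^i$ reaches $\partial D$. If particle $i$ jumps onto particle $J$ at time $\theta_n$, then the jump of $M$ is
\[
\frac{w_{\theta_n}}N\Big(\psi_{\theta_n}(X^J_{\theta_n})-\frac1{N-1}\sum_{j\ne i}\psi_{\theta_n}(X^j_{\theta_n})\Big),
\]
which is centered given the past. So $M$ is a bounded martingale. Let $M^c$ be its continuous part.

In the same way, $M'_t=w_t\mu_t(\psi_t^2)$ has centered jumps, and its drift is $\frac{w_t}N\sum_id\langle M^i\rangle_t\ge N\,d\langle M^c\rangle_t$. Thus $M'$ is a submartingale. By the martingale property for $f^2$, we have $\E M'_T=v:=\E\mu_0(P^D_T(f^2))$. Hence $\E\langle M^c\rangle_T\le v/N$.

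The conditional variance of the $n$th jump of $M$ is at most $N^{-2}(1-1/N)^nM'_{\theta_n-}$, and $\E[M'_{\theta_n-};\theta_n\le T]=\E[M'_{\theta_n};\theta_n\le T]\le v$. Summing over $n$, the jumps contribute at most $v/N$.
\end{proof}

\begin{proof}[Proof of \eqref{inner}]
Integrate \eqref{drift} over a long time interval, starting from a fixed configuration. By ergodicity, $\E Y^{-q-1}\le(2\ell)^{q+1}$ in the stationary regime, in which we now work. So the event $A=\{Y_0\ge1/(4\ell)\}$ satisfies $\PP(A^c)\le2^{-N/(4\kappa)}\le4\kappa/N$. On $A$,
\[
Z:=\mu_0(P^D_T1)\ge e^{-\lambda_DT}\mu_0(h)/\sqrt\kappa\ge e^{-\lambda_DT}Y_0/\kappa\ge e^{-\lambda_DT}/(4\ell\kappa).
\]
Let $\mathsf e$ be the supremum of the left side of \eqref{inner} over all $|f|\le1$ with $\nu_D(f)=0$. For such an $f$, write
\[
Z\mu_T(f)=(Z-w_T)\mu_T(f)+\big(w_T\mu_T(f)-\mu_0(P^D_Tf)\big)+\mu_0(P^D_Tf).
\]
By Lemma~\ref{l:mart}, each of the first two terms has $L^2$ norm at most $\sqrt{2/N}$. Since $\nu_D(P^D_Tf)=0$, \eqref{T} shows that the third has norm at most $\mathsf e\,e^{-\lambda_DT}/(8\ell\kappa)$. Therefore
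\[
\mathsf e\le8\ell\kappa e^{\lambda_DT}\sqrt{2/N}+\mathsf e/2+2\sqrt{\kappa/N},
\]
which gives \eqref{inner}.
\end{proof}

\section{Approximation of the Yaglom limit}\label{s:yag}

For a domain $O\subset U$, let $\lambda(O)$ be the infimum of $\lambda_D$ over the cut-offs with $\overline D\subset O$. We write $\lambda=\lambda(U)$. Then $\lambda_D>\lambda$ for every cut-off, and $\lambda_{U_m}\downarrow\lambda$ along every exhaustion. A statement holds \emph{for large $D$} if it holds for all cut-offs containing some fixed compact set.

\begin{theorem}\label{th:some}
Assume only that the Yaglom limit $\nu$ from some $x\in U$ exists. Then there is an exhaustion such that $\|\nu_{U_m}-\nu\|\to0$. Along this exhaustion, for every bounded measurable $f$,
\[
\lim_{m\to\infty}\lim_{N\to\infty}\E\big|\X^{U_m,N}(f)-\nu(f)\big|=0 .
\]
\end{theorem}

Convergence along all exhaustions is governed by the following condition.

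\begin{hypothesis}\label{H}
There are a compact set $K\subset U$, a number $\gamma>\lambda$ and a locally bounded measurable function $W:U\to[1,\infty)$ such that $P^{U\setminus K}_tW\le e^{-\gamma t}W$ for all $t\ge0$.
\end{hypothesis}

\begin{remark}\label{r:H}
By It\^o's formula, it is enough to find a $C^2$ function $W\ge1$ with $LW\le-\gamma W$ outside $K$. It is also enough to find a compact set $A$ and $\gamma'>\lambda$ such that $\sup_te^{\gamma't}\PP_y(\tau_{U\setminus A}>t)$ is locally bounded in $y\in U\setminus A$. Indeed, one can then take for $K$ a compact neighborhood of $A$, and $W(y)=\E_y\exp(\gamma\tau_{U\setminus K})$ with $\lambda<\gamma<\gamma'$. If the supremum is bounded, so is $W$.
\end{remark}

\begin{theorem}\label{th:all}
Consider the following statements.
\begin{enumerate}
\item[(a)] Hypothesis~\ref{H} holds.
\item[(b)] For some $x\in U$, $\pi^x_t$ converges exponentially fast in total variation.
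\item[(c)] Along every exhaustion, $\lim_m\lim_N\X^{U_m,N}$ exists weakly and is a probability measure on $U$.
\end{enumerate}
Then (a) and (b) are equivalent. They imply that the Yaglom limit $\nu$ does not depend on $x$ and that $\|\nu_{U_m}-\nu\|\to0$ along every exhaustion, so that (c) holds.

If $d\ge2$, all three statements are equivalent. More precisely, if (a) fails, there is an exhaustion such that $\nu_{U_m}(K)\to0$ for every compact $K\subset U$.
\end{theorem}

The equivalence of (a) and (b) is not claimed as new. Results of the type (a)$\Rightarrow$(b) are well known (see \cite{CV23,V25}), and the converse is Kendall's renewal argument \cite{Kendall}. We give both proofs for completeness.

For $d=1$, write $U=(e_-,e_+)$, $I^+_c=(c,e_+)$ and $I^-_c=(e_-,c)$. We call the endpoint $e_\pm$ \emph{fast} if, for some $c\in U$ and $\gamma>\lambda$, $\sup_te^{\gamma t}\PP_y(\tau_{I^\pm_c}>t)$ is locally bounded in $y\in I^\pm_c$. We call it \emph{slow} if $\lambda(I^\pm_c)=\lambda$ for all $c\in U$.

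\begin{theorem}\label{th:one}
Let $d=1$. Assume that $\tau<\infty$ almost surely and that the Yaglom limit $\nu$ from some $x$ exists. Then \eqref{method} holds along every exhaustion if and only if each endpoint is fast or slow and, in case both are slow, all positive solutions of $Lu=-\lambda u$ in $U$ are proportional.
\end{theorem}

Under Hypothesis~\ref{H}, put $\|f\|_W=\sup|f|/W$, $\|\mu\|_W=|\mu|(W)$, $\omega_D=\sup_DW$ and
\[
\Delta(D)=\nu(P_1W-P^D_1W)=\E_\nu[W(X_1);\,\tau_D\le1<\tau].
\]
We shall see that $\nu(W)<\infty$, so $\Delta(U_m)\to0$ along every exhaustion.

\begin{theorem}\label{th:rate}
Assume Hypothesis~\ref{H}. There is a constant $C$, independent of $D$ and $N$, such that the following holds for large $D$ and all measurable $|f|\le1$.
\begin{enumerate}
\item[(i)] $C^{-1}\Delta(D)\le\|\nu_D-\nu\|_W\le C\Delta(D)$.
\item[(ii)] If $N\ge8\kappa_D$, then $\E|\X^{D,N}(f)-\nu(f)|\le C\Delta(D)+(2\kappa_D\omega_D)^CN^{-1/2}$.
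\item[(iii)] If $\gamma>2\lambda$ and $N\ge(2\kappa_D\omega_D)^C$, then $\E|\X^{D,N}(f)-\nu(f)|\le C\big(\Delta(D)+N^{-1/2}\big)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), $\X^{U_m,N_m}\to\nu$ as soon as $\log(2\kappa_{U_m}\omega_{U_m})=o(\log N_m)$. Under the assumptions of \cite{V11}, $\gamma$ can be taken arbitrarily large (Section~\ref{s:grad}), so (iii) applies. We do not claim that the conditions on $N$ and $\gamma$ in (iii) are optimal. Note also that Theorem~\ref{th:some} is an existence result: its exhaustion is built from the law of the diffusion.
\end{remark}

Section~\ref{s:suff} proves Theorem~\ref{th:rate} and the consequences of (a) in Theorem~\ref{th:all}. Section~\ref{s:some} proves Theorem~\ref{th:some}, Section~\ref{s:nec} completes Theorem~\ref{th:all}, and Section~\ref{s:one} treats dimension one. We shall often use the following lemma.

\begin{lemma}\label{l:yag}
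If \eqref{yaglom} holds, then it holds in total variation. Moreover $\nu P_s=e^{-\lambda s}\nu$ and $\PP_x(\tau>t+s)/\PP_x(\tau>t)\to e^{-\lambda s}$ as $t\to\infty$, for all $s\ge0$.
\end{lemma}

\begin{proof}
For $s>0$ the family $\{P_sf:|f|\le1\}$ is bounded and equicontinuous, so $\|\pi^x_tP_s-\nu P_s\|\to0$. Since $\pi^x_{t+s}=\pi^x_tP_s/\pi^x_t(P_s1)$, all the assertions follow with some $\theta\ge0$ in place of $\lambda$. In particular $\nu$ charges every ball. From $e^{-\lambda_Ds}\nu(h_D)=\nu P^D_sh_D\le e^{-\theta s}\nu(h_D)$ we get $\theta\le\lambda$.

Conversely, let $B\subset U$ be a closed ball and let $\eps>0$. We have $P_t(x,B)=e^{-\theta t+o(t)}$. By (F1), there is $t$ such that $P_t\1_B>e^{-(\theta+\eps)t}$ on $B$. By Dini's theorem, $P^D_t\1_B\ge e^{-(\theta+\eps)t}\1_B$ for large $D$. Integrating against $\nu_D$ gives $\lambda_D\le\theta+\eps$.
\end{proof}

\subsection{Convergence of $\nu_D$ under Hypothesis \ref{H}}\label{s:suff}

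In this subsection Hypothesis~\ref{H} is in force, and $S=\tau_{U\setminus K}$.

\begin{proposition}\label{p:spec}
There are a probability measure $\nu$ with $\nu(W)<\infty$ and a function $0<\eta\le CW$ such that
\begin{equation}\label{spec}
\|e^{\lambda t}P_tf-\nu(f)\eta\|_W\le Ce^{-ct}\|f\|_W,\qquad t\ge0 .
\end{equation}
In particular, $\pi^x_t\to\nu$ exponentially fast for every $x$, and $\nu$ is the only quasi-stationary distribution that integrates $W$.
\end{proposition}

\begin{proof}
Fix a cut-off $D_0\supset K$ and start $X$ from $y\in K$. Let $S_1<S_2<\cdots$ be the successive exits from $D_0$ that are separated by visits to $K$. If $X_t\notin D_0$, then $X$ has avoided $K$ since the last $S_j\le t$. So Hypothesis~\ref{H} gives
\[
P_tW(y)\le\sup_{\overline{D_0}}W\,\Big(1+\sum_{j\ge1}\PP_y(S_j\le t)\Big),\qquad \PP_y(S_j\le t)\le e^t\Big(\sup_{z\in K}\E_ze^{-\tau_{D_0}}\Big)^j .
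\]
The last supremum is less than $1$. By the Markov property at $S$, it follows that $P_tW\le CW$ on $U$, uniformly for $t$ in bounded intervals.

Thus $\mu\mapsto\mu P_1$ is bounded on $E=L^1(U,W\,dy)$. By (F1), the map $(s,z)\mapsto P_s(z,\cdot)\in E$ is continuous on $(0,\infty)\times U$. Now
\[
\mu P_{n+1}=\mu P^{U\setminus K}_nP_1+\E_\mu\big[P_{n+1-S}(X_S,\cdot);\,S\le n,\ S<\tau\big].
\]
The first operator has norm at most $Ce^{-\gamma n}$. The second maps the unit ball into the closed absolutely convex hull of the compact set $\{P_s(z,\cdot):1\le s\le n+1,\ z\in K\}$, so it is compact. Hence the essential spectral radius of $P_1$ is at most $e^{-\gamma}$. Its spectral radius $r$ is at least $e^{-\lambda}>e^{-\gamma}$, because $\nu_DP_n\ge e^{-\lambda_Dn}\nu_D$ for every $D$.

We apply the Perron--Frobenius theorem in the following form \cite[Chapter V]{Schaefer}. Suppose that an operator on $L^1$ has a strictly positive kernel and that its spectral radius $r$ exceeds its essential spectral radius. Then $r$ is an algebraically simple eigenvalue, the operator and its adjoint have strictly positive eigenvectors for $r$, and the rest of the spectrum lies in a smaller disc.

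Let $\nu$ and $\eta$ be these eigenvectors, with $\nu(1)=\nu(\eta)=1$ and $P_1\eta=r\eta$ everywhere. By simplicity, $P_s\eta=r^s\eta$ for all $s>0$. Applying the spectral decomposition to the measures $P_s(y,\cdot)$, $1\le s\le2$, gives \eqref{spec} with $r^{-t}$ in place of $e^{\lambda t}$. So $\nu$ is a Yaglom limit, and $r=e^{-\lambda}$ by Lemma~\ref{l:yag}.
\end{proof}

The next proposition transfers this spectral gap to the cut-offs, in the spirit of \cite{KL}.

\begin{proposition}\label{p:unif}
Along every exhaustion, $\|\nu_{U_m}-\nu\|_W\to0$. Moreover, there is an integer $T_0$ such that, for large $D$,
\begin{equation}\label{contr}
\|e^{\lambda_DT_0}P^D_{T_0}f\|_W\le\tfrac12\|f\|_W\quad\text{whenever }\nu_D(f)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $|f|\le W$ and $D\supset K$. By the Markov property,
\[
P^D_{2n}f(y)=P^{D\setminus K}_nP^D_nf(y)+\E_y\big[P^D_{2n-S}f(X_S);\,S\le n,\ S<\tau_D\big].
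\]
By \eqref{spec}, the first term is bounded by $Ce^{-(\gamma+\lambda)n}W(y)$. For the second, $|P_sf-P^D_sf|\le P_sW-P^D_sW$, and by Dini's theorem the right side is uniformly small on $[n,2n]\times K$ for large $D$. Also $\E_ye^{\lambda S}\le\frac\gamma{\gamma-\lambda}W(y)$. Put
\[
\alpha(y)=\E_y\big[e^{\lambda S}\eta(X_S);\,S\le n,\ S<\tau_D\big].
\]
Then $0\le\alpha\le C_1W$, with $C_1$ independent of $n$ and $D$. Given $\eps>0$, we can use \eqref{spec} to fix $n$ so that, for large $D$,
\begin{equation}\label{rank}
|e^{2\lambda n}P^D_{2n}f-\nu(f)\alpha|\le\eps W\qquad\text{for all }|f|\le W .
\end{equation}
For large $D$ we also have $\vartheta:=e^{-2(\lambda_D-\lambda)n}\ge1/2$. Integrating \eqref{rank} against $\nu_D$ gives $|\vartheta\nu_D(f)-\nu(f)\nu_D(\alpha)|\le\eps\nu_D(W)$. Combining this with the case $f=1$, we get
\[
\|\nu_D-\nu\|_W\le2\eps\,(1+\nu(W))\,\nu_D(W).
\]
Here $\nu_D(W)$ is finite, and at most $\nu(W)+\|\nu_D-\nu\|_W$. So for small $\eps$ we obtain $\|\nu_D-\nu\|_W\le C_2\eps$, with $C_2$ independent of $\eps$. This is the first assertion.

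If $\nu_D(f)=0$, then $|\nu(f)|\le C_2\eps$, and \eqref{rank} gives $|e^{2\lambda_Dn}P^D_{2n}f|\le2(C_1C_2+1)\eps W$. Taking $\eps$ small and $T_0=2n$ proves \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
For large $D$, both $\lambda_D$ and $\nu_D(W)$ are bounded.

(i) Let $\Sigma=\sup\{|\nu(f)|:|f|\le W,\ \nu_D(f)=0\}$, so that $\|\nu_D-\nu\|_W\le(1+\nu_D(W))\Sigma$. We have
\[
\nu(P_{T_0}-P^D_{T_0})=\sum_{j=0}^{T_0-1}e^{-\lambda j}\,\nu(P_1-P^D_1)P^D_{T_0-1-j}.
\]
So for $f$ as in the definition of $\Sigma$, we get $|\nu(f)-\nu(g)|\le C\Delta(D)$, where $g=e^{\lambda T_0}P^D_{T_0}f$. Now $\nu_D(g)=0$, and $|g|\le W/2$ by \eqref{contr}. Thus $\Sigma\le\Sigma/2+C\Delta(D)$, which gives the upper bound.

For the lower bound, $\Delta(D)$ is the norm $\|\cdot\|_W$ of the measure
\[
\nu(P_1-P^D_1)=(e^{-\lambda}-e^{-\lambda_D})\nu+(\nu_D-\nu)(P^D_1-e^{-\lambda_D}).
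\]
Fix a nonzero $\phi\ge0$ in $C_c^\infty(U)$. For large $D$ we have $(\lambda_D-\lambda)\nu(\phi)=(\nu-\nu_D)(L\phi+\lambda_D\phi)$. Hence $\lambda_D-\lambda\le C\|\nu_D-\nu\|$, and the lower bound follows.

(ii) By \eqref{contr}, condition \eqref{T} holds with $T=T_0\lceil\log_2(8\ell_D\kappa_D\omega_D)\rceil$. Then $C_D\le(2\kappa_D\omega_D)^C$, and we conclude by Theorem~\ref{th:part} and (i).

(iii) By Jensen's inequality, Hypothesis~\ref{H} also holds for $\sqrt W$ and $\gamma/2>\lambda$. Let $T_1$ be the time given by \eqref{contr} for this weight. Let $\mathsf e$ be the supremum of $\E|\X^{D,N}(g)|$ over all $|g|\le\sqrt W$ with $\nu_D(g)=0$. It is finite because $\omega_D<\infty$. For such a $g$, in the stationary regime and with $r=e^{-\lambda_DT_1}$,
\[
r\mu_{T_1}(g)=\mu_0(P^D_{T_1}g)+\big(w_{T_1}\mu_{T_1}(g)-\mu_0(P^D_{T_1}g)\big)+(r-w_{T_1})\mu_{T_1}(g).
\]
Assume that $\sqrt N\ge C_D^2\omega_D$. We bound the three terms in $L^1$.
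\begin{itemize}
\item The first is at most $r\mathsf e/2$, by the choice of $T_1$.
\item By \eqref{inner}, $\E\mu_0(P^D_{T_1}(g^2))\le\nu_D(W)+C_D\omega_DN^{-1/2}\le C$. So the second is at most $CN^{-1/2}$, by Lemma~\ref{l:mart}.
\item By Lemma~\ref{l:mart} and \eqref{inner}, the two factors of the third have $L^2$ norms at most $2C_DN^{-1/2}$ and $C_D\sqrt{\omega_D}\,N^{-1/2}$. So it is at most $2N^{-1/2}$.
\end{itemize}
Hence $\mathsf e\le CN^{-1/2}$. Taking $g=(f-\nu_D(f))/2$ and using (i) completes the proof.
\end{proof}

\subsection{Construction of a convergent exhaustion}\label{s:some}

Theorem~\ref{th:some} follows by induction from Theorem~\ref{th:part} and the next proposition.

\begin{proposition}\label{p:some}
Assume \eqref{yaglom}. For every compact $K\subset U$ and every $\eps\in(0,1/8)$, there is a cut-off $D\supset K$ with $\|\nu_D-\nu\|\le8\eps$.
\end{proposition}

We first build a measure close to $\nu$ that solves the eigenvalue equation up to a nonnegative term carried by the complement of $K$. We then replace this term by absorption. For $d\ge2$ this is done by opening small holes, an idea familiar from the ``crushed ice'' problem of Rauch and Taylor \cite{RT}.

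\begin{proof}
Enlarging $K$, we may assume that it is connected, contains $x$ and satisfies $\nu(K)\ge1-\eps$. Fix a cut-off $D_0\supset K$ and $\gamma_0\in(\lambda,\lambda_{D_0})$. For $\gamma\le\gamma_0$, define the kernels
\[
G=\int_0^\infty e^{\gamma t}P^{D_0}_t\,dt,\qquad Hf(y)=\E_y\big[e^{\gamma\tau_{D_0}}f(X_{\tau_{D_0}})\big].
\]
For $y\notin D_0$ we have $G(y,\cdot)=0$ and $H(y,\cdot)=\delta_y$. By (F3), $G1\le C_0$ with $C_0$ independent of $\gamma\le\gamma_0$.

Fix any exhaustion $(\Omega_k)$. Choose $\gamma\in(\lambda,\gamma_0)$ such that $C_0(\gamma-\lambda)<\eps$ and such that $\gamma$ is not a Dirichlet eigenvalue of $-L$ in any $\Omega_k$. The second requirement excludes only countably many values. By the elliptic Harnack inequality, there is $C_1$ with $H(x,\cdot)\le C_1H(y,\cdot)$ for all $y\in K$.

\medskip\noindent\emph{Step 1: a subsolution close to $\nu$.} For $T>0$, and for $\Omega=U$ or $\Omega=\Omega_k$, let
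\[
Z=\int_0^Te^{\gamma t}P^\Omega_t1(x)\,dt,\qquad \mu=\frac1Z\int_0^Te^{\gamma t}\delta_xP^\Omega_t\,dt,\qquad \beta=\frac{e^{\gamma T}}Z\,\delta_xP^\Omega_T .
\]
Take first $\Omega=U$. By Lemma~\ref{l:yag}, the function $g(t)=e^{\gamma t}\PP_x(\tau>t)$ satisfies $g(t-s)/g(t)\to e^{-(\gamma-\lambda)s}$ for each $s$, and $g(t)\to\infty$. So as $T\to\infty$ we have $Z\to\infty$, $\|\mu-\nu\|\to0$ and $Z\beta(K)=g(T)\pi^x_T(K)\to\infty$. Fatou's lemma gives $\liminf Z/g(T)\ge1/(\gamma-\lambda)$, that is, $\limsup\|\beta\|\le\gamma-\lambda$. We can therefore fix $T$ such that
\begin{equation}\label{choice}
\|\mu-\nu\|<\eps,\qquad C_0(\|\beta\|+1/Z)<\eps,\qquad Z\beta(K)>C_1 .
\end{equation}
By monotone convergence, \eqref{choice} remains true for $\Omega=\Omega_k$ with $k$ large. We fix such an $\Omega$, containing $\overline{D_0}$.

Let $d<q<\infty$ and $\mathcal D=W^{2,q}(\Omega)\cap C_0(\Omega)$, and put $\xi=\beta-\delta_x/Z$. For $\phi\in\mathcal D$, It\^o's formula gives
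\[
\mu((L+\gamma)\phi)=\xi(\phi),\qquad G(L+\gamma)\phi=H\phi-\phi .
\]
So the measures $\mu'=\mu+\xi G$ and $\beta'=\xi H$ satisfy
\begin{equation}\label{sub}
\mu'((L+\gamma)\phi)=\beta'(\phi),\qquad\phi\in\mathcal D .
\end{equation}
By \eqref{choice}, $\|\mu'-\nu\|<2\eps$. The measure $\beta'$ is carried by $\Omega\setminus D_0$. It is nonnegative, because $\beta H\ge\beta(K)H(x,\cdot)/C_1\ge H(x,\cdot)/Z$. Since $P^\Omega_t\ge P^{D_0}_t$, we have $\mu+\beta G\ge\delta_xG/Z$, so $\mu'$ is nonnegative too.

By the choice of $\gamma$, the operator $L+\gamma:\mathcal D\to L^q(\Omega)$ is invertible. Its inverse $R$ is compact from $L^q(\Omega)$ to $C_0(\Omega)$, and \eqref{sub} says that $\mu'=R^*\beta'$. Let $\zeta$ be any finite measure on $\Omega$ and $u=R^*\zeta\in L^{q'}(\Omega)$. Testing against $\phi=\int_0^1e^{\gamma t}P^\Omega_tf\,dt$ for $f\in C_c(\Omega)$ gives
\begin{equation}\label{rep}
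u(y)=e^\gamma\int_\Omega u(z)\,p^\Omega_1(z,y)\,dz-\int_\Omega\zeta(dz)\int_0^1e^{\gamma t}p^\Omega_t(z,y)\,dt .
\end{equation}
By (F3), off the support of $\zeta$ the function $u$ is continuous on $\overline\Omega$, vanishes on $\partial\Omega$, and is a weak solution of $(L^*+\gamma)u=0$. In particular, since $\mu'\ge0$ and $\mu'(K)>0$, Harnack's inequality shows that the density of $\mu'$ is positive in $D_0$.

\medskip\noindent\emph{Step 2: the case $d\ge2$.} Let $\zeta_n$ be finite positive combinations of Dirac masses in $\Omega\setminus D_0$ that converge weakly to $\beta'$. As $R$ is compact, $R^*\zeta_n\to\mu'$ in $L^{q'}(\Omega)$. By \eqref{rep}, the convergence is also uniform on $K$. So for some $n$ the function $u=R^*\zeta_n$, extended by $0$ outside $\Omega$, satisfies
\[
\|u-\nu\|<2\eps,\qquad u>0\text{ on }K .
\]
Since $\int_0^1t^{-d/2}dt=\infty$, \eqref{rep} and (F2) show that $u$ tends to $-\infty$ at each atom of $\zeta_n$.

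Let $O$ be the component of $\{u>0\}$ that contains $K$. Its closure contains no atom of $\zeta_n$. Hence $u$ is continuous on $\overline O$, vanishes on $\partial O$ and solves $(L^*+\gamma)u=0$ in $O$. By (F4), the probability measure $\nu_O$ proportional to $u\1_O$ is quasi-stationary for $P^O$. We have $\|u\1_O-\nu\|\le2\eps+\nu(U\setminus K)\le3\eps$, so $\|\nu_O-\nu\|\le6\eps$.

It remains to smooth $O$. For compact $K'\subset O$, (F3) gives $\sup_y\PP_y(\tau_{O\setminus K'}>1)\le C\,\mathrm{Leb}(O\setminus K')$, and this can be made arbitrarily small. By the Markov property and Remark~\ref{r:H}, the diffusion killed outside $O$ satisfies Hypothesis~\ref{H} with a bounded $W$. Propositions~\ref{p:spec} and~\ref{p:unif}, applied in $O$, then give a cut-off $D$ with $K\subset D\subset O$ and $\|\nu_D-\nu_O\|\le\eps$.

\medskip\noindent\emph{Step 3: the case $d=1$.} Let $s$ be a scale function and $\varrho=2/(as')$ the speed density, so that $L\phi=\varrho^{-1}(\phi'/s')'$. Write $\mu'=k\varrho$. By \eqref{rep}, $k$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. By \eqref{sub}, $(k'/s')'+\gamma k\varrho=\beta'$ in the sense of measures.

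Let $u$ be the solution of $(L+\gamma)u=0$ in $U$ that equals $k$ on $D_0$. Let $D$ be the component of $\Omega\cap\{u>0\}$ that contains $D_0$. The Wronskian $(uk'-ku')/s'$ vanishes on $D_0$, and its derivative $u\beta'$ is nonnegative on $D$. So $k/u\ge1$ on $D$. In particular $u$ vanishes at both ends of $D$, even if they lie on $\partial\Omega$. Thus $\nu_D$ is proportional to $v=u\varrho\1_D$. Since $0\le v\le\mu'$, with equality on $D_0$, we get
\[
\|v-\nu\|\le\|\mu'-\nu\|+2\nu(U\setminus D_0)\le4\eps .
\]
Hence $\|\nu_D-\nu\|\le8\eps$.
\end{proof}

\subsection{Necessity of Hypothesis \ref{H}}\label{s:nec}

Consider the following property.
\begin{equation}\label{tight}
\text{There are a compact }K\subset U\text{ and }\eps>0\text{ such that }\nu_D(K)\ge\eps\text{ for all cut-offs }D\supset K.
\end{equation}
If \eqref{tight} fails, one constructs by induction an exhaustion along which $\nu_{U_m}(K)\to0$ for every compact $K$. So the last part of Theorem~\ref{th:all} follows from Proposition~\ref{p:nec} below.

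\begin{lemma}\label{l:tail}
Assume \eqref{tight}, and let $O$ be a domain with $K\subset O\subset U$. Then $\sup_te^{\lambda(O)t}\PP_y(\tau_O>t)$ is locally bounded in $y\in O$.
\end{lemma}

\begin{proof}
Let $K'\subset O$ be compact, and let $D_0$ be a cut-off with $K\cup K'\subset D_0$ and $\overline{D_0}\subset O$. Apply (F1) in $D_0$. It gives $C$ such that, for all cut-offs $D\supset D_0$ with $\overline D\subset O$, all $y\in K'$ and all $t\ge1$,
\[
\eps\,\PP_y(\tau_D>t)\le C\int_K\PP_z(\tau_D>t+1)\,\nu_D(dz)\le Ce^{-\lambda_Dt}\le Ce^{-\lambda(O)t}.
\]
Let $D$ increase to $O$.
\end{proof}

\begin{proposition}\label{p:nec}
If $d\ge2$, then \eqref{tight} implies Hypothesis~\ref{H}.
\end{proposition}

\begin{proof}
We surround $K$ by an absorbing wall pierced by small windows, and show that the wall raises the eigenvalue.

Fix a cut-off $D_0\supset K$ and $\gamma\in(\lambda,\lambda_{D_0})$. Choose one point on each of the finitely many components of $\partial D_0$. Let $Z_\delta$ be the union of the open balls of radius $\delta$ around these points. For small $\delta$, the set $A_\delta=\partial D_0\setminus Z_\delta$ is compact, and $O_\delta=U\setminus A_\delta$ contains $K$. Moreover $O_\delta$ is connected, because a thin outer collar of each component of $\partial D_0$ is connected and meets $Z_\delta$. By Lemma~\ref{l:tail} and Remark~\ref{r:H}, it suffices to show that $\lambda(O_\delta)\ge\gamma$ for small $\delta$.

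For $t>0$ let
\[
q_t(\delta)=\sup_{y\in U}\PP_y\big(X\text{ visits }\overline{Z_\delta}\text{ during }[1,t+1]\big).
\]
By (F2), the expected time spent in $Z_\delta$ during $[1,t+2]$ is at most $C(t+1)\delta^d$, whatever the starting point. Again by (F2), starting from a point of $\overline{Z_\delta}$, the expected time spent in $Z_\delta$ during $[0,1]$ is at least $c\delta^d\int_{4\delta^2}^1s^{-d/2}ds$. The strong Markov property therefore gives
\[
q_t(\delta)\le C(t+1)\Big(\int_{4\delta^2}^1s^{-d/2}ds\Big)^{-1}\xrightarrow[\delta\to0]{}0,
\]
since $d\ge2$.

Suppose that $\lambda(O_\delta)<\gamma$. Then there is a cut-off $D\supset K$ with $\overline D\subset O_\delta$ and $\lambda_D<\gamma$. Consider a path that stays in $D$ and is in $K$ at time $t+1$. During $[1,t+1]$, it either stays in $D_0$ or visits $Z_\delta$. Hence
\[
\eps\le\nu_D(K)=e^{\lambda_D(t+1)}\nu_DP^D_{t+1}(K)\le e^{\gamma(t+1)}\big(Ce^{-\lambda_{D_0}t}+q_t(\delta)\big),
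\]
where $C$ depends only on $D_0$. Choose $t$ so that the first term on the right contributes at most $\eps/2$. The inequality is then impossible for small $\delta$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:all}]
By Propositions~\ref{p:spec}, \ref{p:unif} and~\ref{p:nec}, only (b)$\Rightarrow$(a) remains. Let $P=P_2$, $\alpha=\pi^x_1$, $\rho=e^{2\lambda}$, and let $B\subset U$ be a closed ball. By (F1), there is $c_0>0$ such that $P(y,\cdot)\ge2c_0\alpha$ for $y\in B$. Put $\phi=c_0\1_B$ and $Q=P-\phi\otimes\alpha$, so that $Q\ge P/2$.

By (b) and Lemma~\ref{l:yag}, there is $\theta<1$ such that
\[
\frac{\alpha P^{n+1}1}{\alpha P^n1}=\pi^x_{2n+1}(P1)=\rho^{-1}(1+O(\theta^n)).
\]
Hence $\|\rho^n\alpha P^n-c_1\nu\|=O(\theta^n)$ for some $c_1>0$. For $f=1$ and $f=\phi$, the series $M_f(z)=\sum_nz^n\alpha P^nf$ therefore extends meromorphically to $|z|<\rho/\theta$, and its only pole is a simple one at $\rho$.

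Let $A(z)=\sum_nz^n\alpha Q^n1$. The identity $P^n=Q^n+\sum_{k<n}P^k(\phi\otimes\alpha)Q^{n-1-k}$ gives $A=M_1/(1+zM_\phi)$. The denominator is at least $1$ on $[0,\rho)$, and the two poles cancel at $\rho$. So $A$ is analytic near $[0,\rho]$. Its coefficients are nonnegative, so by Pringsheim's theorem its radius of convergence exceeds $\rho$.

Since $Q(y,\cdot)=P(y,\cdot)$ for $y\notin B$, we have $\alpha Q^{n+1}1\ge\frac12\PP_{\alpha P}(\tau_{U\setminus B}>2n)$. This probability is thus $O(e^{-2\gamma n})$ for some $\gamma>\lambda$. The measure $\alpha P$ charges every ball. Applying (F1) in each component of $U\setminus B$, we obtain the condition of Remark~\ref{r:H}.
\end{proof}

\subsection{The one-dimensional case}\label{s:one}

\begin{proof}[Proof of Theorem \ref{th:one}]
We keep the notation $s,\varrho$ from Section~\ref{s:some}, so that $\nu_D$ is proportional to $h_D\varrho$. Since $\tau<\infty$, Lemma~\ref{l:yag} gives $\lambda>0$.

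Fix $c\in U$. Along any exhaustion, the functions $h_m=h_{U_m}/h_{U_m}(c)$ solve $(L+\lambda_{U_m})h_m=0$ and are positive near $c$. So their slopes at $c$ are bounded, and their locally uniform limit points are positive solutions of $(L+\lambda)u=0$.

The solution of $(L+\lambda)u=0$ that equals $1$ at $c$ and $0$ at $y$ has no other zero, because $\lambda_D>\lambda$ for all $D$. As $y\to e_\pm$, it converges monotonically on each side of $c$ to a positive solution $u^\pm$. Every positive solution with value $1$ at $c$ lies between $u^-$ and $u^+$. So the positive solutions are all proportional if and only if $u^+=u^-$.

Let $T_c$ be the hitting time of $c$, and put $\phi_\gamma(y)=\E_y[e^{\gamma T_c};T_c<\tau]$ for $y\ge c$. Then $\phi_\lambda=u^+$. Suppose that $\lambda(I^+_{c'})>\lambda$ for some $c'<c$. For $\gamma\le\lambda(I^+_{c'})$, the function $\phi_\gamma$ is dominated by a positive solution of $(L+\lambda(I^+_{c'}))u=0$ in $I^+_{c'}$. It is then finite and extends to a solution of $(L+\gamma)u=0$ in $U$. By dominated convergence, $\phi_\gamma\to u^+$ locally uniformly in $U$ as $\gamma\downarrow\lambda$. Changing $c$ only multiplies $u^\pm$ and $h_m$ by constants, and the same remarks apply at $e_-$.

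\medskip\noindent\emph{Necessity.} If \eqref{method} always holds, so does \eqref{tight}. Suppose that $e_+$ is not slow, and take $y\in U$ to the left of $K$. By the above, for a suitable $c$ and for $\gamma$ slightly larger than $\lambda$, the solution $\phi_\gamma$ is positive on $[y,e_+)$. Hence $\lambda(I^+_y)\ge\gamma>\lambda$, and Lemma~\ref{l:tail} shows that $e_+$ is fast. The same argument applies to $e_-$.

Suppose now that both endpoints are slow. Then $\lambda_{(y,z)}\to\lambda$ as $z\to e_+$ with $y$ fixed. Letting $z\to e_+$ first and $y\to e_-$ afterwards, we find an exhaustion with $h_m\to u^-$. In the opposite order we find one with $h_m\to u^+$. So $\nu$ is proportional to both $u^-\varrho$ and $u^+\varrho$, and $u^+=u^-$.

\medskip\noindent\emph{Sufficiency.} Take any exhaustion. Suppose that $e_+$ is fast, with $I=I^+_{c'}$ as in the definition, and take $c>c'$. Fix $\gamma>\lambda$ such that the kernel $G=\int_0^\infty e^{\gamma t}P^I_tdt$ has $G1$ locally bounded. Let $g\ge0$ be a nonzero continuous function with compact support in $(c',c)$. Then $Gg=Gg(c)\phi_\gamma$ on $I^+_c$, and by symmetry $\int(Gg)\varrho=\int g(G1)\varrho<\infty$. So $\phi_\gamma\varrho$ is integrable on $I^+_c$. For $y>c$ and large $m$,
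\[
h_m(y)=\E_y\big[e^{\lambda_{U_m}T_c};\,T_c<\tau_{U_m}\big]\le\phi_\gamma(y).
\]
Thus $h_m\to u^+$, and the functions $h_m\varrho$ have an integrable majorant near $e_+$.

Suppose that $e_+$ is slow. Then $s(e_+)=\infty$. Otherwise $X$ would converge to $e_+$ with positive probability, and would do so in finite time since $\tau<\infty$. Feller's test would give $\int^{e_+}(s(e_+)-s)\varrho<\infty$, and so
\[
\frac1{\lambda(I^+_c)}\le\sup_y\E_y\tau_{I^+_c}\le\int_c^{e_+}(s(e_+)-s)\varrho\xrightarrow[c\to e_+]{}0,
\]
a contradiction. Let $u$ solve $(L+\lambda)u=0$ with $u(c)=1$ and $u'(c)\ge\sup_mh_m'(c)$. By Sturm's comparison theorem, $u$ is positive on $I^+_c$ and $h_m\le u$ there. As a function of $s$, $u$ is positive and concave on a half-line, hence nondecreasing. Therefore $\lambda\int_c^{e_+}u\varrho\le u'(c)/s'(c)$, and the functions $h_m\varrho$ again have an integrable majorant near $e_+$.

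If some endpoint is fast, we have identified the limit of $h_m$. If both are slow, the limit is the unique positive solution. In all cases $\nu_{U_m}$ converges in total variation, by dominated convergence, to a limit that does not depend on the exhaustion. By Theorem~\ref{th:some}, this limit is $\nu$.
\end{proof}

\subsection{Examples}\label{s:ex}

\subsubsection{The gradient case}\label{s:grad}

Let $\sigma=\mathrm{Id}$ and $b=-\nabla V$ with $V\in C^2(U)$. Hypothesis~5 of \cite{V11} requires, among other things, that $F=|\nabla V|^2-\Delta V$ be bounded below and tend to $+\infty$ as $|y|\to\infty$. It also requires that, for some $R_0$,
\[
\int_{\{\mathrm{dist}(\cdot,\partial U)>R_0\}}e^{-2V}<\infty,\qquad\int_{\{\mathrm{dist}(\cdot,\partial U)\le R_0\}}e^{-V}P_11<\infty .
\]
We check that Hypothesis~\ref{H} then holds with any $\gamma$. Theorems~\ref{th:all} and~\ref{th:rate} therefore contain and quantify \cite[Theorem 3.1]{V11}.

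By Girsanov's theorem, $P^O_tf=e^VS^O_t(e^{-V}f)$, where $S^O$ is the Dirichlet semigroup of $\frac12(\Delta-F)$ in $O$. The kernel of $S^O_1$ is bounded by a multiple of the Gaussian kernel, and $e^{-V}P_11\in L^1+L^2$. For $t\ge3$ we get
\[
\PP_y(\tau_O>t)\le P^O_{t-1}P_11(y)\le Ce^{V(y)}\|S^O_{t-3}\|_{L^2\to L^2}.
\]
Given $M>0$, choose a ball $B$ outside which $F\ge M$. If the compact set $K$ is large, then $B\cap U\setminus K$ has small measure. The H\"older and Sobolev inequalities then give, for $\phi\in C_c^\infty(U\setminus K)$,
\[
\int_B(M-F)\phi^2\le\int(|\nabla\phi|^2+\phi^2).
\]
Thus $\int(|\nabla\phi|^2+F\phi^2)\ge(M-1)\int\phi^2$, and $\|S^{U\setminus K}_t\|_{L^2\to L^2}\le e^{-(M-1)t/2}$. Remark~\ref{r:H} applies.

\subsubsection{The Lotka--Volterra case}

In $U=(0,\infty)^d$, consider
\[
dZ^i_t=\sqrt{\theta_iZ^i_t}\,dB^i_t+Z^i_t\Big(r_i-\sum_jc_{ij}Z^j_t\Big)dt,
\]
where $\theta_i>0$ and $\sum_{i,j}c_{ij}z_iz_j\ge c|z|^2$ on $U$. The example in \cite{V11} has $d=2$ and needs the relation $c_{12}\theta_2=c_{21}\theta_1$. No such symmetry is required here. For $W(z)=1+\sum_i(\sqrt{z_i}+z_i)$ we find
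\[
LW\le C(1+|z|^{3/2})-c|z|^2-\sum_i\frac{\theta_i}{8\sqrt{z_i}} .
\]
So $LW/W\to-\infty$ as $z$ leaves the compact subsets of $U$, and Hypothesis~\ref{H} holds with any $\gamma$. Hence \eqref{method} holds along every exhaustion, with the error bound of Theorem~\ref{th:rate}(iii).

\subsubsection{Brownian motion with drift in an orthant}

Let $U=(0,\infty)^d$ and $X_t=x+B_t-t(1,\dots,1)$. The coordinates are independent. By the one-dimensional result \cite{MSM}, the Yaglom limit from every $x$ has density $\prod_iy_ie^{-y_i}$, and $\lambda=d/2$. The complement of any compact set contains a translate of $U$, in which the survival probability is $e^{-\lambda t+o(t)}$. So Hypothesis~\ref{H} fails.

If $d=1$, then $0$ is fast and $+\infty$ is slow, so \eqref{method} holds along every exhaustion. The restriction $d\ge2$ in Theorem~\ref{th:all} is therefore necessary.

If $d\ge2$, then \eqref{method} holds along some exhaustions by Theorem~\ref{th:some}, while along others all the mass escapes by Theorem~\ref{th:all}. The existence of the Yaglom limit is thus not enough for convergence along every exhaustion, even for a constant drift in a convex domain.

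\end{document}
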